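\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remarks}[Lemma]{Remarks}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calG}{{\cal G}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\id}{{\rm id}}
\newcommand{\tr}{{\rm tr\,}}
\newcommand{\rsp}{r_{\rm sp}}
\newcommand{\etasp}{\eta_{\rm sp}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\Halmos}{\ $\Box$\medskip}

\begin{document}
\title{Complex log-concavity.\\ Spectral gaps and lower bounds in any dimension.}
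\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We introduce a complex cone of holomorphic functions on a tube around $\RR^n$ which plays the role of the log-concave functions. Its elements may have unbounded phase. Nevertheless, their integrals do not vanish, they satisfy a reverse triangle inequality, and their marginals lie in the cone again. The last fact is a Pr\'ekopa theorem for complex-valued functions. We deduce that every strictly log-concave complex kernel has a spectral gap, and we bound the gap independently of $n$. In particular, the sharp gap estimate for uniformly convex Schr\"odinger operators extends to complex potentials. The leading eigenvalue obeys a Collatz-Wielandt formula, and its modulus is at least the Perron root of an explicit non-negative kernel.
\end{abstract}

\section{Introduction}

The complex Perron-Frobenius theory of Rugh \cite{Rugh10} and Dubois \cite{Dub09} produces spectral gaps without positivity. We say that a compact operator $L$ has a spectral gap if $\rsp(L)>0$ and only one eigenvalue $\lambda$, counted with algebraic multiplicity, has modulus $\rsp(L)$. We then write $\etasp(L)$ for the radius of the rest of the spectrum, divided by $|\lambda|$. For an integral operator with kernel $k$, Dubois and Rugh \cite{DR10} bounded $\etasp$ in terms of the 2 by 2 submatrices of $k$. They also obtained lower bounds for $|\lambda|$ from a pre-order on the cone.

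Their hypothesis confines the phase of $k(x,\cdot)$ to an interval of length $\pi/2$. Phases add under tensor products, so a system with $n$ degrees of freedom is allowed a phase of order $1/n$ for each of them. In statistical mechanics one needs a phase of order one for each of them, and a gap that does not depend on $n$. The integrals involved then cancel to a degree exponential in $n$.

One cone known to cope with this consists of the Lee-Yang polynomials. It gives dimension-free gaps for Hermitian operators \cite{BGLW26,RT26}. Hofgard \cite{Ho26} treats non-normal ones by means of Dubois' contraction principle. He also shows that, among qubit Hamiltonians, the method applies at all temperatures only to the Suzuki-Fisher ferromagnets. Dimension-free zero-free regions are also known under smallness conditions on the interaction (see e.g.\ \cite{Ba26}). For positive kernels, however, a principal source of dimension-free estimates is log-concavity, through the theorems of Pr\'ekopa \cite{Pr73} and of Brascamp and Lieb \cite{BL76}.

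We construct here a complex version of that theory. A real function $\phi$ is convex precisely when its gradient flow does not expand distances. A holomorphic flow that preserves a hyperbolic domain does not expand distances either, by the Schwarz lemma. We therefore call $e^{-\phi}$ complex log-concave when the holomorphic gradient flow of $\phi$ preserves a tube around $\RR^n$. No smallness or growth condition is imposed. Theorem \ref{thm converse} shows that this is exactly the condition under which Gaussian integration respects the natural pre-order.

Several ingredients come from elsewhere. The Markov chain in Section \ref{sec chain} is a discrete form of the complex Langevin method of Parisi \cite{Pa83} and Klauder \cite{Kl83}. Aarts, Giudice and Seiler \cite{AGS13} observed in a one-variable model that this method should be correct when the process stays in a strip. Sj\"ostrand and Wang \cite{SW99} replaced certain complex measures by probability measures in the complex domain, uniformly in the dimension. For positive functions of one variable, a boundary condition like ours occurs in Bondesson's theory of hyperbolic complete monotonicity \cite{Bon92}. Berndtsson's complex Pr\'ekopa theorem \cite{Be98} concerns real plurisubharmonic weights and is a different statement.

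\section{The cone. Assumptions and results}

Let $\Omega$ be the open unit ball of a norm $\|\cdot\|$ on $\RR^n$. We call $T=\RR^n+i\Omega$ a {\em tube} and write its points as $z=x+iy$. A product of tubes is a tube. We set $z\cdot w=\sum z_jw_j$ and $z^2=z\cdot z$, and we use $|\cdot|$ for the Euclidean norm and its operator norm. The gradient $\nabla\phi$ and the Hessian $\nabla^2\phi$ are holomorphic ones. Real and imaginary parts of matrices are taken entrywise. {\em Integrals are over the real space}, with Lebesgue measure.

\begin{Definition}
A holomorphic map $F:T\to\CC^n$ is {\em accretive} if every solution of $\dot z=-F(z)$ exists in $T$ for all $t\geq0$. The {\em complex log-concave} functions on $T$ are the elements of
\[ \calC(T)=\{e^{-\phi}\ :\ \phi \mbox{ holomorphic on } T,\ \nabla\phi \mbox{ accretive}\}. \]
For $\kappa>0$ we set $\calC_\kappa(T)=e^{-\kappa z^2/2}\,\calC(T)$. The elements of $\calC_+(T)=\bigcup_{\kappa>0}\calC_\kappa(T)$ are called {\em strictly} log-concave. For holomorphic $f$ and $g$ we write $g\preceq f$ when $|g|\leq|f|$ on all of $T$.
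\end{Definition}

The set $\calC(T)$ is invariant under $\CC^*$ and closed under products. For $f\in\calC(T)$, the modulus $|f|$ is log-concave on $\RR^n$ in the usual sense (Lemma \ref{lem real}). Roughly speaking, membership means that $|f|$ does not decrease as one leaves the tube. Proposition \ref{prop boundary} makes this precise. The relation $\preceq$ is the pre-order of \cite{DR10}, with point evaluations in place of the dual cone.

Our first theorem says that these functions integrate as if they were positive and log-concave.

\begin{Theorem}\label{thm main}\mbox{}
\begin{enumerate}
\item[(1)] Every $f\in\calC_+(T)$ is integrable, and $\int f\neq0$. If $u:T\to\CC^p$ is holomorphic with bounded imaginary part, then
\[ \mean{u}_f=\int uf\Big/\int f \]
belongs to the closed convex hull of $u(T)$. In particular, $g\preceq f$ implies $|\int g|\leq|\int f|$.
\item[(2)] If $e^{\kappa w^2/2}f(z,w)$ belongs to $\calC(T_1\times T_2)$ for some $\kappa>0$, then the marginal $z\mapsto\int f(z,w)\,dw$ belongs to $\calC(T_1)$.
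\end{enumerate}
\end{Theorem}

One may also ask that $|e^{-\phi}|$ be log-concave on every slice $\RR^n+iy$, i.e.\ that $\Re\nabla^2\phi\geq0$ on $T$. This property too passes to marginals.

\begin{Theorem}\label{thm slices}
Let $\phi$ be holomorphic on $T_1\times T_2$ with $\Re\nabla^2\phi\geq0$. Suppose that there is $\kappa>0$ such that $e^{-\phi(z,\cdot)}\in\calC_\kappa(T_2)$ for all $z\in T_1$. Then $\int e^{-\phi(z,w)}dw=e^{-\psi(z)}$, where $\psi$ is holomorphic on $T_1$ and $\Re\nabla^2\psi\geq0$.
\end{Theorem}

The next result is a converse to Theorem \ref{thm main}. For $t>0$ put
\begin{equation}\label{heat}
 f_t(z)=(2\pi t)^{-n/2}\int e^{-(z-w)^2/2t}f(w)\,dw .
\end{equation}

\begin{Theorem}\label{thm converse}
Let $f$ be holomorphic and zero-free on $T$, and integrable on $\RR^n$. Then $f\in\calC(T)$ iff $g_t\preceq f_t$ for all $g\preceq f$ and all $t>0$.
\end{Theorem}

\section{Integral operators and dimension-free gaps}

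A kernel $k\in\calC_+(T\times T)$ has Gaussian decay on $\RR^{2n}$. It therefore defines a Hilbert-Schmidt operator on $L^2(\RR^n)$,
\[ (Lg)(z)=\int k(z,w)\,g(w)\,dw , \]
and the same formula extends $Lg$ holomorphically to $T$. We have the following analogue of Jentzsch's theorem on positive kernels.

\begin{Theorem}\label{thm gap}
If $k\in\calC_\kappa(T\times T)$, then $L$ has a spectral gap. The leading eigenfunctions $h$ of $L$ and $h^*$ of its transpose belong to $\calC_\kappa(T)$. In particular, they have no zeros.
\end{Theorem}

To estimate the gap we need to know how strongly the two variables are coupled. Neither of the following bounds involves $n$.

\begin{Theorem}\label{thm rate}
Let $k=e^{-S}\in\calC_+(T\times T)$.
\begin{enumerate}
\item[(1)] Suppose that $k(z,w)=\alpha(z)\,k_0(\theta z,w)$, where $0<\theta<1$, $k_0$ is holomorphic on $T\times T$, and $k_0(\zeta,\cdot)\in\calC(T)$ for all $\zeta\in T$. Then $\etasp(L)\leq\theta$.
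\item[(2)] Suppose that $\Re\nabla^2S\geq\mu>0$ on $T\times T$, and that the matrix $S_{zw}$ of mixed derivatives satisfies $|\Re S_{zw}|\leq J$ and $|\Im S_{zw}|\leq J'$ there, with $J+J'>0$. Then $\Re\nabla^2(-\log h)\geq\mu$ and
\begin{equation}\label{rate}
 \etasp(L)\leq e^{-a},\qquad\mbox{where $a>0$ solves}\quad J(\cosh a-1)+J'\sinh a=\mu .
\end{equation}
\end{enumerate}
\end{Theorem}

When $J'=0$, the bound (\ref{rate}) is attained by the Mehler kernel, $S=\frac\mu2(z^2+w^2)+\frac J2(z-w)^2$. So passing to complex kernels costs nothing in the constant.

For a continuous $V$ with $\Re V$ bounded below, let $H=-\frac12\Delta+V$ be the operator on $L^2(\RR^n)$ for which $e^{-tH}$ is given by the Feynman-Kac formula. For a real potential $U$, let $E(U)$ be the bottom of the spectrum of $-\frac12\Delta+U$.

\begin{Corollary}\label{cor schr}
Suppose that $e^{-V}\in\calC_+(T)$ and $\Re\nabla^2V\geq\omega^2$ on $T$, with $\omega>0$. Then $H$ has an algebraically simple eigenvalue $E_0$, and the rest of its spectrum lies in the half-plane $\Re E\geq\Re E_0+\omega$. Moreover,
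\[ E(\Re V)\ \leq\ \Re E_0\ \leq\ E(V^+),\qquad V^+(x)=\sup_{y\in\Omega}\Re V(x+iy). \]
\end{Corollary}

\begin{Remarks}\mbox{}\rm
\begin{enumerate}
\item The harmonic oscillator shows that the constant $\omega$ is optimal.
\item These results complement the theorem on kernels in \cite{DR10} but do not contain it. That theorem needs only measurability, whereas we need analyticity.
\item We do not know whether the two hypotheses of Corollary \ref{cor schr} can be replaced by the single one $e^{-V}\in\calC_{\omega^2}(T)$.
\end{enumerate}
\end{Remarks}

\section{Lower bounds and a variational principle}

For a function $f$ on a tube we set $f^-(x)=\inf_{y\in\Omega}|f(x+iy)|$. On our cone the triangle inequality can be reversed.

\begin{Theorem}\label{thm reverse}
For every $f\in\calC_+(T)$,
\[ \int f^-\ \leq\ \Big|\int f\,\Big|\ \leq\ \int|f| . \]
\end{Theorem}

Take for instance $f=e^{-z^2/2-ib\cdot z}$ with $b\in\Omega$. Then the left inequality is an equality, while the right one is off by the factor $e^{|b|^2/2}$. When $\Omega$ is a cube, this factor can be exponential in $n$.

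\begin{Theorem}\label{thm var}
Let $k\in\calC_+(T\times T)$ and let $\lambda$ be the leading eigenvalue of $L$. Then
\[ |\lambda|\ =\ \max_{f\in\calC(T)}\ \inf_{z\in T}\left|\frac{Lf(z)}{f(z)}\right|
 \ =\ \min_{f\in\calC(T)}\ \sup_{z\in T}\left|\frac{Lf(z)}{f(z)}\right| . \]
If $L^-$ and $|L|$ are the operators with the non-negative kernels $k^-$ and $|k|$, then
\begin{equation}\label{perron}
 \rsp(L^-)\ \leq\ |\lambda|\ \leq\ \rsp(|L|).
\end{equation}
\end{Theorem}

The first formula is modelled on the variational principle of \cite{DR10}. The lower bound in (\ref{perron}) requires no trial function.

\section{Examples}

In this section $\Omega=(-\rho,\rho)^n$, and $Q(z)=\sum J_{ij}(z_i-z_j)^2$ with arbitrary $J_{ij}\geq0$. We use Proposition \ref{prop cone}, by which the accretive maps form a convex cone containing $\id-G$ for every holomorphic $G:T\to\overline T$. Taking for $G$ the exchange of two coordinates, we see that $\nabla Q$ is accretive.

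\begin{Example}\label{ex transfer}\rm
Let $e^{-V}\in\calC_\kappa(T)$ and $J>0$. The transfer operator of a lattice field with energy $V$ on each layer has the kernel
\[ k(z,w)=\exp\Big(-V(z)-\frac J2(z-w)^2-V(w)\Big), \]
which belongs to $\calC_\kappa(T\times T)$. Put $\theta=J/(J+\kappa)$. Up to a function of $z$, the sum $J(z-w)^2+\kappa w^2$ equals $(J+\kappa)(w-\theta z)^2$. So Theorem \ref{thm rate} (1) gives
\begin{equation}\label{ex rate}
 \etasp(L)\leq J/(J+\kappa).
\end{equation}
This applies to $V=\frac12(\kappa+K)z^2+U$ whenever $U$ is holomorphic and $|\Im\partial_jU|\leq K$ on $T$ for all $j$. Complex interactions of order one per site are thus allowed, with no sign condition.
\end{Example}

\begin{Example}\rm
Consider the potentials of sinh-Gordon and Toda type
\[ V=\frac\kappa2z^2+Q+\sum_{i\neq j}t_{ij}\,e^{z_i-z_j}+\sum_j\big(c_je^{z_j}+c_j'e^{-z_j}\big),\qquad t_{ij}\geq0 . \]
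Let $\rho\leq\pi/2$. The gradient flow of $c\,e^{z_j}$ is $e^{-z_j}\mapsto e^{-z_j}+ct$, which preserves $T$ when $|\arg c|\leq\rho$. The same holds for $c\,e^{-z_j}$. The flow of $e^{z_i-z_j}$ fixes $z_i+z_j$ and adds $2t$ to $e^{z_j-z_i}$, so it moves $y_i$ and $y_j$ towards each other.

With $\rho=\pi/2$ we obtain (\ref{ex rate}) for all $c_j,c_j'$ in the closed right half-plane, however large they are. The range includes purely oscillating factors such as $e^{-iA\cosh x_j}$. With $\rho=\pi/4$ and $|\arg c_j|,|\arg c_j'|\leq\pi/4$, we also have $\Re\nabla^2V\geq\kappa$. Then $H$ has a gap of at least $\sqrt\kappa$.
\end{Example}

\begin{Example}\rm
Consider quartic oscillators in a purely imaginary field, where the Lee-Yang theorem gives no gap:
\[ V=Q+\sum_j\Big(\frac12\omega_0^2z_j^2+gz_j^4+ibz_j\Big),\qquad \omega_0,g>0,\quad 0\leq b<\omega_0^3/\sqrt{27g}. \]
Let $\rho_0$ be the smallest non-negative root of $\omega_0^2\rho-4g\rho^3=b$, and take $\rho$ slightly larger. On the face $y_j=\rho$ we have $\Im\partial_jV\geq\omega_0^2\rho-4g\rho^3-b>0$, and $-\Im\partial_jV$ has the same lower bound on the opposite face. Moreover, $\Re\nabla^2V\geq\omega_0^2-12g\rho^2>0$. By Proposition \ref{prop boundary} (1), $e^{-V}\in\calC_+(T)$. Letting $\rho\to\rho_0$ in Corollary \ref{cor schr}, we find a gap of at least
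\[ \sqrt{\omega_0^2-12g\rho_0^2} \]
for every $n$ and every $Q$. This is exactly the lowest classical frequency at the complex equilibrium $z_j=-i\rho_0$. The bound holds all the way to the value of $b$ at which that equilibrium degenerates.
\end{Example}

\section{Preliminaries. The hyperbolic metric on a tube}\label{sec prelim}

Let $\gamma(z;v)$ be the infimum of those $r>0$ for which some holomorphic map $\varphi$ from the unit disk to $T$ has $\varphi(0)=z$ and $r\varphi'(0)=v$. The associated length distance $d$ is the Kobayashi distance. Holomorphic maps increase neither $\gamma$ nor $d$, and on a strip in $\CC$ one recovers the Poincar\'e metric (see \cite{JP13}). Real translations are isometries of $T$.

Let $\Omega^\circ=\{\nu\in\RR^n:|\nu\cdot y|\leq\|y\|\mbox{ for all }y\}$. For $\nu\in\Omega^\circ$, the function $\nu\cdot z$ maps $T$ into the strip $|\Im\zeta|<1$. Hence $d(z,z')\geq c|z-z'|$ with $c>0$, and $d$-bounded sets are relatively compact in $T$. Affine disks show that $d(z,z')\leq C_r|z-z'|$ on $\RR^n+ir\Omega$ for each $r<1$. In particular, $(T,d)$ is complete.

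We write $\calB$ for the space of holomorphic functions $u$ on $T$ whose Lipschitz constant $[u]$ with respect to $d$ is finite. It contains those with bounded gradient and those with bounded imaginary part. By Cauchy's estimates, the derivatives of orders $1,2,3$ of any $u\in\calB$ are bounded by $C[u]$ on $\RR^n+\frac i2\Omega$.

\begin{Lemma}\label{lem rules}
The cone $\calC(T)$ is closed under products and positive powers, and it contains $\calC_+(T)$. The sets $\calC(T)\cup\{0\}$ and $\calC_\kappa(T)\cup\{0\}$ are closed under locally uniform limits. Furthermore:
\begin{enumerate}
\item[(1)] $\calC(T_1)\subset\calC(T_1\times T_2)$, and $f\in\calC(T_1\times T_2)$ implies $f(z,\cdot)\in\calC(T_2)$ for all $z\in T_1$.
\item[(2)] The kernel $e^{-(z-w)^2/2t}$ lies in $\calC(T\times T)$. For fixed $z\in T$ it lies in $\calC_+(T)$.
\item[(3)] If $f\in\calC_\kappa(T)$ and $\nabla u$ is bounded, then $fe^{su}\in\calC_{\kappa/2}(T)$ for all small $s\in\CC$.
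\end{enumerate}
\end{Lemma}
Proof: All of this follows from Proposition \ref{prop cone}, together with Hurwitz's theorem for the limits. For (1), the second component of a self-map of $T_1\times T_2$ is, for fixed $z$, a self-map of $T_2$. For (2), use $G(z,w)=(w,z)$ and the identity $w-z=\delta w+(1-\delta)(w-\frac z{1-\delta})$ with $\delta>0$ small. For (3), use $G=2s\nabla u/\kappa$.\Halmos

\begin{Lemma}\label{lem contract}
For $0\leq r\leq1$ we have $d(rz,rz')\leq r\,d(z,z')$. If $e^{-\phi}\in\calC_\kappa(T)$, then the flow $\Phi_t$ of $-\nabla\phi$ is $e^{-\kappa t}$-Lipschitz for $d$.
\end{Lemma}
Proof: Let $\varphi$ be a disk in $T$ with $\varphi(0)=iy$. Since $T$ is convex and symmetric, $\frac{1+r}2\varphi(\zeta)-\frac{1-r}2\varphi(-\zeta)$ is a disk in $T$. It has center $iry$ and the same derivative at $0$. As $\gamma$ does not depend on $\Re z$, we get $\gamma(rz;rv)\leq r\gamma(z;v)$, which gives the first claim. If $\Phi_t^0$ is the flow of $-(\nabla\phi-\kappa z)$, then $\Phi_t=\lim_m(e^{-\kappa t/m}\Phi^0_{t/m})^m$ by Lie's product formula. This gives the second claim.\Halmos

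\begin{Lemma}\label{lem real}
If $f\in\calC(T)$, then $|f|$ is log-concave on $\RR^n$. Consequently, every $f\in\calC_\kappa(T)$ satisfies
\begin{equation}\label{gauss}
 |f(x)|\leq|f(0)|\,\exp\big(|\nabla\log f(0)|\,|x|-\kappa|x|^2/2\big),\qquad x\in\RR^n .
\end{equation}
\end{Lemma}
Proof: Let $f=e^{-\phi}$. The tube is invariant under complex conjugation, so $\overline{\phi(\bar z)}$ also has an accretive gradient. Replacing $\phi$ by the average of the two, we may assume that $\phi$ is real on $\RR^n$. The flow then preserves $\RR^n$, where $\gamma(x;\cdot)=\gamma(0;\cdot)$. So the eigenvalues of $D\Phi_t(x)=I-t\nabla^2\phi(x)+O(t^2)$ have modulus at most one. It follows that the symmetric matrix $\nabla^2\phi(x)$ has no negative eigenvalue.\Halmos

Applied to slices, (\ref{gauss}) holds locally uniformly in the remaining variables. All the marginals below are therefore holomorphic, and we may differentiate them under the integral sign.

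\section{A Markov chain in the tube. Proofs of Theorems \ref{thm main} and \ref{thm slices}}\label{sec chain}

Let $f=e^{-\phi}\in\calC_\kappa(T)$, let $\Phi_t$ be the flow of $-\nabla\phi$, and let $\xi_0,\xi_1,\ldots$ be independent standard Gaussian vectors in $\RR^n$. For $\tau>0$, the {\em chain of $f$} is the $T$-valued process
\[ W_0=0,\qquad W_{m+1}=\Phi_\tau(W_m)+\sqrt{2\tau}\,\xi_m . \]

\begin{Proposition}\label{prop chain}
There are $C<\infty$ and a function $\epsilon(\tau)$ tending to $0$ with $\tau$, both depending on $f$, such that for all $u\in\calB$ and $m\geq0$,
\begin{equation}\label{chain}
 \Big|\int uf-\EE\,u(W_m)\int f\,\Big|\ \leq\ \big(\epsilon(\tau)+Ce^{-\kappa m\tau}\big)\,[u].
\end{equation}
\end{Proposition}
Proof: Put $Ru(z)=\EE\,u(\Phi_\tau(z)+\sqrt{2\tau}\,\xi_0)$. Then $R^mu(0)=\EE\,u(W_m)$. By Lemma \ref{lem contract}, $R$ maps $\calB$ to itself and $[Ru]\leq e^{-\kappa\tau}[u]$.

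Let $Au=\Delta u-\nabla\phi\cdot\nabla u$. By Proposition \ref{prop growth}, $\nabla\phi$ grows at most exponentially on $\RR^n$. So (\ref{gauss}) shows that $(1+|\nabla\phi|)f$ is integrable, and
\[ \int(Au)f=\int{\rm div}(f\nabla u)=0 . \]
For real $x$ let
\[ e_\tau(x)=\sup_{[u]\leq1}\ \big|\tau^{-1}(Ru-u)(x)-Au(x)\big| . \]
Taylor's formula and the uniform bounds on the derivatives of $u$ give $e_\tau(x)\to0$ as $\tau\to0$. Next, $d(\Phi_\tau x,x)\leq j\,d(\Phi_{\tau/j}x,x)$ for all $j\geq1$. Letting $j\to\infty$, we get $d(\Phi_\tau x,x)\leq C\tau|\nabla\phi(x)|$. For $[u]\leq1$ this yields
\[ |Ru(x)-u(x)|\leq d(\Phi_\tau x,x)+\big|\EE\,u(x+\sqrt{2\tau}\,\xi_0)-u(x)\big|\leq C\tau\,(1+|\nabla\phi(x)|). \]
Thus $e_\tau\leq C(1+|\nabla\phi|)$, and $\epsilon_0(\tau)=\int e_\tau|f|$ tends to $0$ by dominated convergence.

We now have $|\int(Ru-u)f|\leq\tau\epsilon_0(\tau)[u]$ for all $u\in\calB$. Apply this to $u,Ru,\ldots,R^{m-1}u$ and add:
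\[ \Big|\int(R^mu-u)f\,\Big|\leq\epsilon(\tau)[u],\qquad\epsilon(\tau)=\frac{\tau\epsilon_0(\tau)}{1-e^{-\kappa\tau}} . \]
Finally, $|R^mu(x)-R^mu(0)|\leq Ce^{-\kappa m\tau}|x|\,[u]$ on $\RR^n$, and $|x|f$ is integrable.\Halmos

\noindent\underline{Proof of Theorem \ref{thm main}:}
If $\int f=0$, then (\ref{chain}) gives $\int uf=0$ for all $u\in\calB$. Taking $u=e^{i\xi\cdot z}$ with $\xi\in\RR^n$, we see that the Fourier transform of $f$ vanishes, which is absurd. So $\int f\neq0$, and
\begin{equation}\label{limit}
 \mean{u}_f=\lim\EE\,u(W_m)\quad\mbox{as}\quad\tau\to0,\ m\tau\to\infty,\qquad u\in\calB .
\end{equation}
This proves the convex hull property. The last claim in (1) is the case $u=g/f$.

For (2), write $f=e^{-\kappa w^2/2-\phi}$, let $g$ be the marginal, and let $\mean{\cdot}_z$ be the mean with respect to $f(z,\cdot)\in\calC_\kappa(T_2)$. By (1), $g$ has no zeros. Let $\Phi_t=(\Phi^1_t,\Phi^2_t)$ be the flow of $-\nabla\phi$ on $T_1\times T_2$, and set
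\[ G_t(z)=\mean{\Phi_t^1(z,\cdot)}_z . \]
This map is holomorphic, and by (1) it sends $T_1$ into $\overline T_1$. So $(\id-G_t)/t$ is accretive. The accretive maps $(\id-\Phi_t)/t$ converge locally uniformly to $\nabla\phi$ as $t\to0$. By Proposition \ref{prop growth}, they are bounded by $Ce^{C|w|}$ for $w$ real, $z$ in a compact set and $t$ small. Dominated convergence gives
\[ \lim_{t\to0}\frac{z-G_t(z)}t=\mean{\nabla_z\phi(z,\cdot)}_z=-\nabla\log g(z), \]
locally uniformly in $z$. The limit is accretive by Proposition \ref{prop cone}.\Halmos

\noindent\underline{Proof of Theorem \ref{thm slices}:}
The function $\psi$ exists by Theorem \ref{thm main} (1). Write $(v|v')=\Re(v\cdot\overline{v'})$. For a complex symmetric matrix $M$ we have $(Mv|v)=\bar v\cdot(\Re M)v$. So $\Re\nabla^2\phi\geq0$ is equivalent to the monotonicity condition $(\nabla\phi(\zeta)-\nabla\phi(\zeta')\,|\,\zeta-\zeta')\geq0$, and likewise for $\psi$.

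Fix $z,z'\in T_1$. Assume first that $u=\nabla_z\phi(z,\cdot)$ and $u'=\nabla_z\phi(z',\cdot)$ have their components in $\calB$. Let $\Phi_s,W_m$ and $\Phi'_s,W'_m$ be the flows and chains of $e^{-\phi(z,\cdot)}$ and $e^{-\phi(z',\cdot)}$, built with the same Gaussian vectors. Monotonicity of $\nabla\phi$ gives
\[ \frac d{ds}\,\frac12|\Phi_sW_m-\Phi'_sW'_m|^2\ \leq\ \big(u(\Phi_sW_m)-u'(\Phi'_sW'_m)\,\big|\,z-z'\big). \]
Integrate over $0\leq s\leq\tau$ and sum over $m<N$. The noise cancels in $W_m-W_m'$, so the left side telescopes to $\frac12|W_N-W_N'|^2\geq0$. With $u_\tau=\frac1\tau\int_0^\tau u\circ\Phi_s\,ds$, and $u'_\tau$ defined similarly, we obtain
\[ \frac1N\sum_{m<N}\big(\EE\,u_\tau(W_m)-\EE\,u'_\tau(W'_m)\,\big|\,z-z'\big)\ \geq\ 0 . \]
Here $[u_\tau]\leq[u]$ and $u_\tau\to u$ pointwise as $\tau\to0$, so the mean of $u_\tau$ tends to the mean of $u$, which is $\nabla\psi(z)$. Let $N\to\infty$ and then $\tau\to0$. By (\ref{chain}), $(\nabla\psi(z)-\nabla\psi(z')\,|\,z-z')\geq0$.

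We reduce the general case to this one by a Moreau regularization. For $\delta>0$ and $(z,w)\in T_1\times T_2$, consider the function
\begin{equation}\label{moreau}
 p\mapsto\phi(z,p)+(p-w)^2/2\delta,\qquad p\in T_2 .
\end{equation}
By Lemma \ref{lem contract}, its gradient flow strictly contracts the complete space $T_2$. It thus has a unique critical point $p_\delta(z,w)$. Its Hessian has positive definite real part, so $p_\delta$ is holomorphic by the implicit function theorem. The critical value $\phi_\delta(z,w)$ has the following properties.
\begin{itemize}
\item $\nabla_w\phi_\delta=(w-p_\delta)/\delta$ is accretive in $w$.
\item For fixed $z$, the mixed derivatives $-\partial_zp_\delta/\delta$ are bounded on $T_2$, because $\Im p_\delta$ is bounded. So the components of $\nabla_z\phi_\delta(z,\cdot)$ are in $\calB$.
\item $\Re\nabla^2\phi_\delta\geq0$. Indeed, let $M$ be the Hessian of (\ref{moreau}) in all of $(z,w,p)$, and put $\tilde v=(v,Dp_\delta v)$. Then $M\tilde v=(\nabla^2\phi_\delta\,v,0)$, whence $(\nabla^2\phi_\delta\,v|v)=(M\tilde v|\tilde v)\geq0$.
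\end{itemize}
So the first case applies to $\phi_\delta+\delta w^2$. As $\delta\to0$ we have $p_\delta=w+O(\delta)$ and $\phi_\delta\to\phi$ on compact sets. The functions $\Re\phi_\delta(z,\cdot)$ are convex on the real space and their limit is uniformly convex. For small $\delta$ they are therefore at least $|w|-C$, locally uniformly in $z$. Hence the marginals converge locally uniformly to $e^{-\psi}$, and $\Re\nabla^2\psi\geq0$.\Halmos

\section{The heat flow. Proofs of Theorems \ref{thm converse} and \ref{thm reverse}}

\begin{Lemma}\label{lem heat}
If $f$ is holomorphic on $T$ and integrable on $\RR^n$, then $f_t\to f$ locally uniformly on $T$ as $t\to0$.
\end{Lemma}
Proof: Let $z=x+iy$ range over a compact set $K\subset T$, and put $r=1+\sup_\Omega|\cdot|$. Choose a smooth, compactly supported $\chi:\RR^n\to[0,1]$ equal to $1$ within distance $r$ of $\Re K$. By Stokes' theorem we may integrate in (\ref{heat}) over $w=\xi+i\chi(\xi)y$, $\xi\in\RR^n$. Where $|\xi-x|\leq r$, the integrand is the real heat kernel times $f(\xi+iy)$, and this part tends to $f(z)$ uniformly on $K$. Elsewhere $\Re(z-w)^2\geq1$, so the remaining part is $O(t^{-n/2}e^{-1/2t})$.\Halmos

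\noindent\underline{Proof of Theorem \ref{thm converse}:}
Fix $z\in T$ and $t>0$, and put $\tilde f(w)=e^{-(z-w)^2/2t}f(w)$. If $f\in\calC(T)$, then $\tilde f\in\calC_+(T)$, and Theorem \ref{thm main} gives $|g_t(z)|\leq|f_t(z)|$ for $g\preceq f$.

Conversely, the stated condition says that $|\int u\tilde f|\leq\sup_T|u|\cdot|\int\tilde f|$ for all bounded holomorphic $u$. As before, the Fourier transform shows that $\int\tilde f\neq0$. Take $u=e^{-is\nu\cdot w}$ with $\nu\in\Omega^\circ$ and $s\geq0$, so that $|u|\leq e^s$. Differentiating at $s=0$, we get $\nu\cdot\Im\mean{w}_{\tilde f}\leq1$. Hence
\[ z+t\nabla\log f_t(z)=\mean{w}_{\tilde f}\ \in\ \overline T . \]
By Proposition \ref{prop cone}, $f_t\in\calC(T)$. By Lemma \ref{lem heat}, $f\in\calC(T)$ as well.\Halmos

\noindent\underline{Proof of Theorem \ref{thm reverse}:}
We use a controlled diffusion, in the spirit of Borell's proofs \cite{Bor00} of real inequalities. By Theorem \ref{thm main} (2), $f_t\in\calC(T)$ for $t>0$. Put $f_0=f$ and $q_t=-\Im\nabla\log f_t$. By Lemma \ref{lem heat}, $q_t$ and its space derivatives are continuous on $[0,\infty)\times T$. The heat equation and the Cauchy-Riemann equations give
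\begin{equation}\label{modulus}
 \partial_t|f_t|=\frac12\Delta_x|f_t|-\frac12|q_t|^2|f_t|,\qquad\nabla_y|f_t|=q_t\,|f_t| .
\end{equation}
Fix $t>0$. Let $X_s$ be a standard Brownian motion in $\RR^n$, and solve pathwise
\[ \dot Y_s=-q_{t-s}(X_s+iY_s),\qquad Y_0=0 . \]
By Proposition \ref{prop boundary} (2), the right derivative of $\|Y_s\|$ is at most $\frac\pi2(1-\|Y_s\|)\,\|q_{t-s}(X_s)\|$. The last factor is bounded along each path. By Gronwall's lemma, $Y_s$ exists and stays in $\Omega$ for $0\leq s\leq t$.

By It\^o's formula and (\ref{modulus}), the positive process $|f_{t-s}(X_s+iY_s)|$ has drift $-\frac12|q_{t-s}|^2|f_{t-s}|\leq0$. Localization and Fatou's lemma give
\[ |f_t(0)|\ \geq\ \EE\,|f(X_t+iY_t)|\ \geq\ \EE\,f^-(X_t). \]
In other words, $|\int e^{-x^2/2t}f|\geq\int e^{-x^2/2t}f^-$. Now let $t\to\infty$.\Halmos

\section{Proofs of Theorems \ref{thm gap} and \ref{thm var}}

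\underline{Proof of Theorem \ref{thm gap}:}
Let $\cal U$ be the linear span of the functions $e^{i(\xi\cdot z+\xi'\cdot w)}$ with $\xi,\xi'\in\RR^n$. Its elements are bounded on $T\times T$, and so are their gradients. For $u\in\cal U$, let $L_u$ be the operator with kernel $uk$. These operators are dense in the Hilbert-Schmidt class. Indeed, if a kernel $g$ is orthogonal to all of them, then $\bar gk\in L^1$ has zero Fourier transform, and $k$ has no zeros.

For $m\geq2$, the cyclic product $\prod_{j\in{\mathbb Z}/m}k(z_j,z_{j+1})$ belongs to $\calC_+(T^m)$ and has integral $\tr L^m$. Theorem \ref{thm main} gives
\begin{equation}\label{traces}
 \tr L^m\neq0,\qquad|\tr(L_uL^{m-1})|\leq\sup|u|\cdot|\tr L^m| .
\end{equation}
By Lidskii's theorem $\rsp(L)>0$, and we normalize so that $\rsp(L)=1$. Then $\tr L^m$ is bounded. Let $\Pi$ be the spectral projection for the eigenvalues of modulus one, $p$ its rank, and $\Lambda$ the restriction of $L$ to its range. We must show that $p=1$.

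By density and finite dimension, every endomorphism of the range of $\Pi$ has the form $\Pi L_u\Pi$. Also, $L^m(1-\Pi)\to0$ in trace norm. So (\ref{traces}) shows that the powers $\Lambda^m$ are bounded, and $\Lambda$ is diagonalizable. Hence there is a sequence $m_i\to\infty$ with $\Lambda^{m_i}\to I$.

We now pass from zero-freeness to decay of correlations by the Schwarz lemma, an idea going back to Penrose and Lebowitz \cite{PL74}. Fix $u\in\cal U$ and let
\[ Z(s)=\int\prod_{j\in{\mathbb Z}/m}k(z_j,z_{j+1})\,e^{s_ju(z_j,z_{j+1})} . \]
By Lemma \ref{lem rules} (3), there is $\delta>0$, independent of $m$, such that the integrand is in $\calC_+(T^m)$ when all $|s_j|<\delta$. On this polydisk, $\partial_0\log Z$ is a mean of $u(z_0,z_1)$ and is therefore bounded by $\sup|u|$. Restrict it to the disk $s_j=\zeta e^{i\vartheta_j}$, $|\zeta|<\delta$, with suitable phases $\vartheta_j$. Cauchy's estimate then gives
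\[ \sum_j|\partial_j\partial_0\log Z(0)|\ \leq\ \sup|u|/\delta . \]
For $0<j<m$ we have
\[ \partial_j\partial_0\log Z(0)=\frac{\tr(L_uL^{j-1}L_uL^{m-j-1})}{\tr L^m}-\left(\frac{\tr(L_uL^{m-1})}{\tr L^m}\right)^2 . \]
Put $B=\Pi L_u\Lambda^{-1}\Pi$ and let $m=m_i\to\infty$ with $j$ fixed. The limits
\[ c_j=\frac1p\,\tr(L_uL^{j-1}L_u\Lambda^{-j-1}\Pi)-\Big(\frac1p\,\tr B\Big)^2 \]
are absolutely summable, so $c_j\to0$. Letting $j=m_i\to\infty$, we find $p\,\tr B^2=(\tr B)^2$. We may choose $u$ so that $B$ is a projection of rank one. Thus $p=1$.

It follows that $\lambda^{-m}L^m$ converges in norm to the operator with kernel $h(z)h^*(w)$, where $\int hh^*=1$. The kernel of $L^{m+2}$ extends to $T\times T$ as
\[ k_{m+2}(z,w)=\int k(z,\cdot)\;L^mk(\cdot,w), \]
and it belongs to $\calC_\kappa(T\times T)$ by Theorem \ref{thm main} (2). By (\ref{gauss}), $k(z,\cdot)$ and $k(\cdot,w)$ are locally bounded in $L^2$. Therefore
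\begin{equation}\label{kernels}
 \lambda^{-m}k_m(z,w)\to h(z)h^*(w)\quad\mbox{locally uniformly on }T\times T .
\end{equation}
Lemma \ref{lem rules} now shows that $h,h^*\in\calC_\kappa(T)$.\Halmos

\noindent\underline{Proof of Theorem \ref{thm var}:}
Let $f\in\calC(T)$. By Lemma \ref{lem real} it grows at most exponentially on $\RR^n$, so $\int h^*Lf=\lambda\int h^*f$ by Fubini's theorem. By Theorem \ref{thm main} (2), $Lf\in\calC(T)$. Thus $h^*f$ and $h^*Lf$ both belong to $\calC_+(T)$. By Theorem \ref{thm main} (1), $Lf\preceq\beta f$ implies $|\lambda|\leq\beta$, and $\alpha f\preceq Lf$ implies $\alpha\leq|\lambda|$. Both bounds are attained for $f=h$.

Theorem \ref{thm reverse}, applied to the cyclic product on $T^m$, gives
\[ \tr(L^-)^m\ \leq\ |\tr L^m|\ \leq\ \tr|L|^m . \]
For a Hilbert-Schmidt operator $K$, Lidskii's theorem gives $\limsup|\tr K^m|^{1/m}=\rsp(K)$. This proves (\ref{perron}).\Halmos

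\section{Estimating the gap. Proofs of Theorem \ref{thm rate} and Corollary \ref{cor schr}}

For $u\in\calB$ set
\[ Pu(z)=\frac{L(uh)(z)}{\lambda h(z)}=\mean{u}_{k(z,\cdot)h} . \]

\begin{Lemma}\label{lem reduce}
Let $\theta>0$. Suppose that for each $u=e^{i\xi\cdot z}$, $\xi\in\RR^n$, there is $C$ such that $|P^mu(x)-P^mu(0)|\leq C\theta^m|x|$ for all $m$ and all real $x$. Then $\etasp(L)\leq\theta$.
\end{Lemma}
Proof: Since $|x|h\in L^2$, we have $\lambda^{-m}L^m(uh)=P^mu(0)\,h+O(\theta^m)$ in $L^2$. Let $\lambda'\neq\lambda$ be a non-zero eigenvalue, and let $\ell\neq0$ be a bounded functional with $\ell\circ L=\lambda'\ell$. Then $\ell(h)=0$, so $(\lambda'/\lambda)^m\ell(uh)=O(\theta^m)$. As $h$ has no zeros, the functions $uh$ span a dense subspace. Hence $\ell(uh)\neq0$ for some $u$, and $|\lambda'|\leq\theta|\lambda|$.\Halmos

\noindent\underline{Proof of Theorem \ref{thm rate}:}
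For (1), let $W_m(\zeta)$ be the chain of $k_0(\zeta,\cdot)h\in\calC_+(T)$, with the same noise for all $\zeta\in T$. Flows depend holomorphically on parameters. So for each value of the noise, $\zeta\mapsto W_m(\zeta)$ is a holomorphic self-map of $T$. By Lemma \ref{lem contract},
\[ d(W_m(\theta z),W_m(\theta z'))\leq d(\theta z,\theta z')\leq\theta\,d(z,z') . \]
From (\ref{limit}) we get $[Pu]\leq\theta[u]$, and Lemma \ref{lem reduce} applies.

For (2), Theorem \ref{thm slices} shows that the Hessian of $-\log k_m(z,w)-\mu z^2/2$ has non-negative real part. By (\ref{kernels}), $h=e^{-\psi}$ with $\Re\nabla^2\psi\geq\mu$.

The rest is a weighted estimate of the Combes-Thomas type \cite{CT73}, as used for real convex potentials by Helffer and Sj\"ostrand \cite{HS94}. Fix $m$. Then $P^mu(z)$ is the mean of $u(w_m)$ with respect to $e^{-\Sigma}\in\calC_+(T^m)$, where
\[ \Sigma(w_1,\ldots,w_m)=S(z,w_1)+S(w_1,w_2)+\cdots+S(w_{m-1},w_m)+\psi(w_m). \]
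Each $w_j$ occurs in two terms, so the Hessian $M$ of $\Sigma$ satisfies $\Re M\geq2\mu$. This Hessian is symmetric and block tridiagonal. Its strictly lower block part $N$ satisfies $|\Re N|\leq J$ and $|\Im N|\leq J'$. Let $0<b<a$, and let $D$ multiply the $j$-th block of a vector by $e^{bj}$. Then
\[ DMD^{-1}=M+(\cosh b-1)(N+N^t)+\sinh b\ (N-N^t). \]
The Hermitian parts of $M$, $N+N^t$ and $N-N^t$ are $\Re M$, $\Re(N+N^t)$ and $i\,\Im(N-N^t)$. So the Hermitian part of $DMD^{-1}$ is at least
\[ c=2\mu-2J(\cosh b-1)-2J'\sinh b\ >\ 0 . \]
Consider the chain of $e^{-\Sigma}$ for a fixed value of the noise, and let $\sigma=(\sigma_1,\ldots,\sigma_m)$ be its derivative with respect to $z$ in a unit direction $v$. Initially $\sigma=0$, and adding the noise does not change $\sigma$. Along the flow,
\[ \dot\sigma=-M\sigma-\big(\partial_z\nabla_wS(z,w_1)\,v,\,0,\ldots,0\big), \]
whence $\frac12\frac d{ds}|D\sigma|^2\leq-c|D\sigma|^2+e^b(J+J')|D\sigma|$. Thus $|D\sigma|\leq C:=e^b(J+J')/c$ at all times, and $|\sigma_m|\leq Ce^{-bm}$. By (\ref{limit}),
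\[ |P^mu(z)-P^mu(z')|\leq Ce^{-bm}\,\sup_T|\nabla u|\ |z-z'| . \]
Lemma \ref{lem reduce} gives $\etasp(L)\leq e^{-b}$. Let $b\to a$.\Halmos

\noindent\underline{Proof of Corollary \ref{cor schr}:}
For $\tau=1/m$, let $L_\tau[V]$ be the operator with kernel
\[ k_\tau[V](z,w)=(2\pi\tau)^{-n/2}\exp\Big(-\frac\tau2V(z)-\frac{(z-w)^2}{2\tau}-\frac\tau2V(w)\Big). \]
This kernel belongs to $\calC_+(T\times T)$. Theorem \ref{thm rate} (2) applies with $\mu=\tau\omega^2/2$, $J=1/\tau$ and $J'=0$. So $L_\tau[V]^m$ has a spectral gap with $\etasp\leq e^{-ma}$, where $\cosh a=1+\tau^2\omega^2/2$. Note that $ma\to\omega$ as $m\to\infty$.

The function $\Re V(x+iy)$ is convex in $x$ and concave in $y$. So $V^+$ is finite and convex, hence continuous. Since $\Re(z-w)^2\leq|\Re(z-w)|^2$, we have $k_\tau[V]^-\geq k_\tau[V^+]$ on $\RR^{2n}$. By (\ref{perron}),
\begin{equation}\label{trotter}
 \rsp(L_\tau[V^+]^m)\ \leq\ \rsp(L_\tau[V]^m)\ \leq\ \rsp(L_\tau[\Re V]^m).
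\end{equation}

Let $U$ be any of $V$, $\Re V$ and $V^+$ on $\RR^n$. It is continuous and $\Re U\geq c|x|^2-C$ with $c>0$. The kernel of $L_\tau[U]^m$ is the Feynman-Kac kernel at time one, with the integral of $U$ along the Brownian bridge replaced by a Riemann sum. It therefore converges pointwise to the kernel of $\exp(\frac12\Delta-U)$. It is dominated by the corresponding kernel for $c|x|^2-C$. These dominating kernels are Gaussians converging to a Mehler kernel, so for large $m$ they are all bounded by one square integrable Gaussian. The convergence thus holds in Hilbert-Schmidt norm.

The non-zero eigenvalues of compact operators, counted with multiplicity, are continuous under norm convergence. From (\ref{trotter}) we get $0<e^{-E(V^+)}\leq\rsp(e^{-H})\leq e^{-E(\Re V)}$. It follows that $e^{-H}$ has a spectral gap with $\etasp\leq e^{-\omega}$. Since $e^{-H}$ is compact, the spectrum of $H$ consists of eigenvalues, and $E\mapsto e^{-E}$ maps it onto the non-zero spectrum of $e^{-H}$. Each generalized eigenspace of $H$ lies in the corresponding one of $e^{-H}$. The corollary follows.\Halmos

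\appendix
\section{Accretive vector fields}

We prove here the facts on accretive maps that were used above. We rely only on the first two paragraphs of Section \ref{sec prelim}. Such facts are familiar on bounded convex domains \cite{Ab92,RS05}, and the iteration in Proposition \ref{prop growth} is a classical argument of H.~Cartan. Let
\[ \calG=\{c\,(\id-G)\ :\ c\geq0,\ G:T\to T\mbox{ holomorphic}\}. \]
Because $T$ is convex, $\calG$ is a convex cone. For the same reason, if $F\in\calG$ then $\id-\tau F$ maps $T$ to itself for all small $\tau>0$.

\begin{Proposition}\label{prop cone}
A map is accretive iff it is a locally uniform limit of elements of $\calG$. In particular, the accretive maps form a closed convex cone, which contains $\id-G$ for every holomorphic $G:T\to\overline T$.
\end{Proposition}
Proof: An accretive $F$ with flow $\Phi_t$ is the limit of $(\id-\Phi_t)/t$. Conversely, let $F_j\in\calG$ converge to $F$. Choose $\tau_j\to0$ such that $G_j=\id-\tau_jF_j$ maps $T$ to itself. For $z\in T$ and $j$ large,
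\[ d(z,G_j^mz)\leq m\,d(z,G_jz)\leq C(z)\,m\tau_j . \]
So the Euler polygons with vertices $G_j^mz$ stay in a compact subset of $T$ on each bounded time interval. By Ascoli's theorem, a subsequence converges there to a solution of $\dot z=-F(z)$. For the last claim, approximate $G$ by $rG$ with $r<1$.\Halmos

\begin{Proposition}\label{prop growth}
Let $B\subset T$ be a closed Euclidean ball centered at $0$, and let $K\subset T$ be compact. There is $C$ such that, for all accretive $F$ and all $x\in\RR^n$,
\[ \sup_{x+K}|F|\leq Ce^{C|x|}\sup_B|F| . \]
\end{Proposition}
Proof: It suffices to treat $x=0$ for every $K$. The general case then follows by taking a set $K$ that contains the real translates of $B$ of length at most one, and translating repeatedly. We may assume that $K$ is convex and that $F\in\calG$ is non-zero.

Choose $\eta>0$ so that the closed $\eta$-neighborhood $K'$ of $K$ lies in $T$. The holomorphic self-maps $G$ of $T$ with $|G(0)|\leq1$ form a normal family. By the identity theorem, there is thus $\delta>0$, less than half the radius of $B$, such that
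\[ |G-\id|\leq\delta\mbox{ on }\tfrac12B\quad\Longrightarrow\quad|G-\id|\leq\eta\ \mbox{ and }\ |DG-I|\leq\tfrac12\ \mbox{ on }K' . \]
Normalize so that $\sup_B|F|=\delta$, and take $m$ so large that $G=\id-F/m$ maps $T$ to itself. The iterates $G^j$ with $j\leq m$ all satisfy the left side of this implication. Their average $A=\frac1m\sum_{j<m}G^j$ therefore has $|DA-I|\leq\frac12$ on the convex set $K'$. For $z\in K$ we have $Gz\in K'$, and
\[ \frac{|F(z)|}{2m}=\frac12|Gz-z|\leq|A(Gz)-A(z)|=\frac{|G^mz-z|}m\leq\frac\eta m . \]
So $\sup_K|F|\leq2\eta$.\Halmos

\begin{Proposition}\label{prop boundary}
Let $F=\nabla\phi$. Call $\nu\in\Omega^\circ$ {\em normal at $y$} when $\nu\cdot y=\|y\|$.
\begin{enumerate}
\item[(1)] Suppose that $\phi$ is holomorphic near $\overline T$ and that $\Re\nabla^2\phi$ is bounded below on $T$. If $\nu\cdot\Im F(x+iy)\geq0$ whenever $\|y\|=1$ and $\nu$ is normal at $y$, then $F$ is accretive.
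\item[(2)] If $F$ is accretive, $x+iy\in T$ and $\nu$ is normal at $y$, then
\[ -\nu\cdot\Im F(x+iy)\ \leq\ \frac\pi2\,(1-\|y\|)\,\|\Im F(x)\| . \]
\end{enumerate}
\end{Proposition}
Proof: In (1), the field $-F$ lies in the tangent cone of the closed convex set $\overline T$ at every boundary point. By Nagumo's theorem, solutions remain in $\overline T$ as long as they exist. They exist forever, since $\frac d{dt}|\dot z|^2=-2(\nabla^2\phi\,\dot z|\dot z)\leq C|\dot z|^2$. The flow maps are open, so they send $T$ into $T$.

Part (2) is trivial for $y=0$. Let $r=\|y\|>0$. The function
\[ \chi_t(\zeta)=\nu\cdot\big(\Phi_t(x+\zeta y/r)-x\big) \]
maps the strip $|\Im\zeta|<1$ to itself, and $\chi_0=\id$. So the hyperbolic distance from $\chi_t(0)$ to $\chi_t(ir)$ is maximal at $t=0$. The hyperbolic density is proportional to $1/\cos(\frac\pi2\Im\zeta)$, and the imaginary axis is a geodesic. Differentiating the distance at $t=0$ gives
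\[ -\frac{\nu\cdot\Im F(x+iy)}{\cos(\pi r/2)}+\nu\cdot\Im F(x)\ \leq\ 0 . \]
The claim follows, since $\cos(\pi r/2)\leq\frac\pi2(1-r)$.\Halmos

\end{document}
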